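\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.5in},centering,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lk}{lk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wh}{\widehat}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that negative amphichiral links are rationally slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, Di Prisa, Lee and \c{S}avk proved that negative amphichiral links are rationally slice, removing the hypothesis of an involution from a theorem of Kawauchi. Their argument combines an induction on hyperbolic volume with an analysis of directed companionship graphs. In this paper, we give a shorter proof by induction on the number of JSJ tori. We allow the link to have extra components whose orientation is preserved, and we never delete them. One gluing lemma then handles all invariant tori. The proof also bounds the number of Kawauchi manifolds needed to slice the link by the number of hyperbolic JSJ pieces.
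\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A link in $S^3$ is \emph{rationally slice} if its components bound disjoint smooth disks in a rational homology $4$-ball. This condition is weaker than sliceness in the sense of Fox and Milnor \cite{FM66}, and the basic examples that show the difference come from symmetry. An oriented link is \emph{negative amphichiral} if some orientation-reversing diffeomorphism of $S^3$ carries every component to its own reverse. It is \emph{strongly} negative amphichiral if an involution does so.

Kawauchi \cite{Kaw09} constructed a rational slice disk for each strongly negative amphichiral knot. Levine \cite{Lev23} showed that all these disks lie in one rational ball $V$, the \emph{Kawauchi manifold}. An amphichiral involution exists for every hyperbolic negative amphichiral knot \cite{Kaw79}, but may fail to exist for a satellite \cite{Har80}. Kim and Wu \cite{KW18} proved rational sliceness for the fibered negative amphichiral knots with irreducible Alexander polynomial. The general case was settled by Di Prisa, Lee and \c{S}avk \cite{DLS26}, who showed that any negative amphichiral link is slice in a boundary sum of copies of $V$.

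We give a short proof of their theorem. Let $h(L)$ be the number of hyperbolic JSJ pieces in the exterior of $L$, summed over the non-split factors if $L$ is split.

\begin{introthm}\label{thm:main}
A negative amphichiral link $L$ is slice in $\natural^{h(L)}V$. In particular, it is rationally slice.
\end{introthm}

The explicit number of summands is a by-product of the proof. In the notation of \cite{DLS26}, it says that $\operatorname{Kaw}(L)\le h(L)$.

\subsection{The induction}
Cutting along an invariant JSJ torus produces two links, each with one new component. The symmetry reverses one new component and preserves the orientation of the other. In \cite{DLS26}, the second one is deleted in order to get back to negative amphichiral links. This is a Dehn filling, and it can create new JSJ tori. The induction there is therefore on a complexity built from the Gromov norm. It needs the decrease of volume under filling and the J{\o}rgensen--Thurston well-ordering theorem. The inductive step has three cases, according to how the sign of the symmetry compares with the side on which the torus is knotted. One case needs Budney's global Brunnian property and a special concordance in the complement of an unlink.

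Our proof makes two changes.
\begin{itemize}
\item We keep the second component, and prove that \emph{the reversed components of any amphichiral link form a rationally slice link}. No component is deleted in the induction, so the number of tori serves as the complexity.
\item We prove a gluing lemma for slice disks (Lemma~\ref{lem:splice}) that holds whichever side of the torus is knotted. The inductive step then has only one case.
\end{itemize}
As a result, Gromov norms, well-ordering, companionship graphs and the special concordance are not needed.

\subsection{Relation to earlier work}
No result of \cite{DLS26} is assumed, but several of its ideas are kept. Cutting along invariant JSJ tori is the strategy of that paper, and goes back to Hartley \cite{Har80,Har80b}. So does the sign computation in Lemma~\ref{lem:cut}; see \cite[Lemma~3.6]{DLS26}. The reflection argument in Lemma~\ref{lem:involution} is that of \cite[Lemma~4.5]{DLS26}.

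Proposition~\ref{prop:even} is the counterpart of \cite[Lemma~3.5]{DLS26}, from which we take the construction of an involution by pairing companions. Equivariant disks also appear in \cite[Lemma~2.28]{DLS26}, where they help to exclude isometries of order greater than two. We allow such isometries and show that they give slice knots. The gluing in Lemma~\ref{lem:splice} extends the usual construction of slice disks for satellites (compare \cite[Lemma~4.4]{DLS26}), and we identify the resulting manifold by the classical light bulb trick. The further results of \cite{DLS26}, on when a knot is isotopic or concordant to a strongly negative amphichiral knot, are not considered here.

\subsection*{Notations}
\begin{itemize}
\item Manifolds and maps are smooth. Homology has integer coefficients.
\item $\nu Y$ is a closed tubular neighborhood of $Y$, and $M-N$ is the closure of the complement of $N$ in $M$. The exterior of a link $L$ is $E_L=S^3-\nu L$.
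\item $-\overline{J}$ is the reversed mirror image of a knot $J$. Recall that $J\#-\overline{J}$ is slice in $B^4$.
\item A link in $S^3=\partial W$ is \emph{slice in $W$} if its components bound disjoint properly embedded disks in $W$. It is then slice in $W\natural W'$ whenever $\partial W'=S^3$. The empty link is slice in every $W$, and $\natural^0V=B^4$.
\end{itemize}

\subsection*{Organization}
Section~\ref{sec:prelim} states the results that we quote. In Section~\ref{sec:action}, we cut an amphichiral link along an invariant torus, and we treat the links for which no such cut is available. Section~\ref{sec:proof} contains the gluing lemma and the induction.

\section{Preliminaries}
\label{sec:prelim}

We first recall some facts on tori in $S^3$, and then some facts on maps of finite order.

\subsection{JSJ decompositions and re-embeddings}
\label{sec:jsj}
We call a compact $3$-manifold \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume.

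\begin{thm}[\cite{JS79,Joh79,Thu82}]\label{thm:jsj}
The exterior of a non-split link can be cut along disjoint incompressible tori into Seifert fibered and hyperbolic pieces. A minimal family of such tori, the JSJ family, is unique up to ambient isotopy.
\end{thm}

A \emph{key-chain link} consists of a round circle, the \emph{core}, and some parallel meridians of it, the \emph{rings}.

\begin{thm}[{\cite{BM70}; see \cite[Proposition~3.3]{Bud06}}]\label{thm:seifert}
A link with Seifert fibered exterior is either a key-chain link or a union of orbits of an action $t\cdot(z,w)=(t^pz,t^qw)$ of $S^1$ on $S^3$, with $p,q$ nonzero and coprime.
\end{thm}

The orbits of such an action are torus knots, possibly trivial, and any two of them have nonzero linking number.

By Alexander's theorem, a torus in $S^3$ bounds a solid torus on at least one side. Thus a side which is not a solid torus is the exterior of a nontrivial knot.

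\begin{thm}[{\cite{Sch53}; see \cite[Proposition~2.1]{Bud06}}]\label{thm:schubert}
Let $C_1,\dots,C_k\subset S^3$ be disjoint exteriors of nontrivial knots, with meridians $\mu_i\subset\partial C_i$. Then the $\mu_i$ bound disjoint disks $D_i$ in $Q=S^3-\bigcup_i C_i$.
\end{thm}

Form $\wh Q$ from $Q$ by replacing each $C_i$ with a solid torus $\nu U_i$, whose meridian is the slope that is null-homologous in $C_i$. Then $\mu_i$ is a longitude of $U_i$. So the ball $C_i\cup\nu D_i$ is replaced with another ball $\nu U_i\cup\nu D_i$. Hence $\wh Q\cong S^3$, and $U=\bigcup_iU_i$ is an unlink. This is the \emph{untwisted re-embedding} of \cite{Bud06}.

Now let $T\subset S^3$ be a torus with sides $A$ and $B$. Let $\lambda_A$ and $\lambda_B$ be the slopes on $T$ that are null-homologous in $A$ and in $B$, respectively. They form a basis of $H_1(T)\cong H_1(A)\oplus H_1(B)$. Define Dehn fillings
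$$\wh A=A\cup_T\nu\alpha,\qquad \wh B=B\cup_T\nu\beta,$$
where the meridian of $\alpha$ is $\lambda_B$ and the meridian of $\beta$ is $\lambda_A$. If $B$ is a solid torus, then $\wh A$ is the original sphere. Otherwise, $\wh A\cong S^3$ by the previous paragraph. Likewise $\wh B\cong S^3$. The Seifert longitudes of $\alpha$ and $\beta$ are $\lambda_A$ and $\lambda_B$, respectively.

\subsection{Maps of finite order}

\begin{thm}[\cite{Pra73,Wal68}]\label{thm:mostow}
Let $X$ be a hyperbolic link exterior, identified with the complement of small cusp neighborhoods of equal volume. Every diffeomorphism of $X$ is isotopic to an isometry, and every isometry has finite order.
\end{thm}

\begin{thm}[\cite{Bre72,MB84}]\label{thm:smith}
The fixed set of an orientation-reversing involution of $S^3$ is a pair of points or a $2$-sphere. The fixed set of a nontrivial orientation-preserving diffeomorphism of $S^3$ of finite order is empty or an unknotted circle.
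\end{thm}

\begin{thm}[{Equivariant Dehn lemma \cite{MY81}; see also \cite{Edm86}}]\label{thm:dehn}
Let a finite group act on a compact oriented $3$-manifold $M$, preserving the orientation. Let $\Gamma\subset\partial M$ be an invariant union of disjoint simple closed curves, each null-homotopic in $M$. If the action on $\Gamma$ is free, then $\Gamma$ bounds an invariant union of disjoint properly embedded disks.
\end{thm}

\begin{thm}[{\cite{Kaw09}, \cite[Theorem~1.1]{Lev23}}]\label{thm:kawauchi}
There is a rational homology $4$-ball $V$, with $\partial V=S^3$, such that the following holds. If a knot $K$ is invariant under an orientation-reversing involution of $S^3$ with exactly two fixed points, both on $K$, then $K$ is slice in $V$.
\end{thm}

The manifold $V$ has an orientation-reversing diffeomorphism \cite{Lev23}, so the notation $\natural^nV$ is unambiguous.

\begin{lem}\label{lem:involution}
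A strongly negative amphichiral link $L$ is slice in $V$.
\end{lem}

\begin{proof}
The involution $\tau$ fixes exactly two points on each component of $L$. If $\tau$ has only two fixed points, then $L$ is a knot and Theorem~\ref{thm:kawauchi} applies. Otherwise, $\tau$ fixes a $2$-sphere and exchanges the two balls that it bounds. One of these balls, $B^3$, meets $L$ in a tangle $t$ made of one arc from each component. Then $(S^3,L)$ is the double of $(B^3,t)$. So $L$ bounds the disks $t\times I$ in $B^3\times I\cong B^4$.
\end{proof}

\section{Amphichiral maps and invariant tori}
\label{sec:action}

An \emph{amphichiral link} is a pair $(L,f)$, where $L$ is a nonempty link and $f$ is an orientation-reversing diffeomorphism of $S^3$ that preserves each component of $L$. After an isotopy, $f$ preserves $\nu L$. We write $L^-$ for the possibly empty sublink formed by the components whose orientation $f$ reverses.

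\begin{defn}
A finite family $\T$ of disjoint incompressible tori in the interior of $E_L$ is \emph{admissible} for $(L,f)$ if $f$ permutes its members and it cuts $E_L$ into Seifert fibered and hyperbolic pieces. We write $h(\T)$ for the number of hyperbolic pieces.
\end{defn}

Replacing $f$ with an odd power changes neither $L^-$ nor the admissibility of $\T$. So if some orbit of $f$ on $\T$ has odd length, we can arrange that a torus is invariant.

\begin{lem}\label{lem:cut}
Let $\T$ be admissible for $(L,f)$, and suppose that $f(T)=T$ for some $T\in\T$. The sides of $T$ can be named $A$ and $B$ so that the following holds. The links
$$L_1=(L\cap A)\cup\alpha\subset\wh A,\qquad L_2=(L\cap B)\cup\beta\subset\wh B$$
are amphichiral, with
$$L_1^-=(L^-\cap A)\cup\alpha,\qquad L_2^-=L^-\cap B.$$
They have admissible families $\T_1$ and $\T_2$ such that $\T=\T_1\sqcup\T_2\sqcup\{T\}$ and $h(\T)=h(\T_1)+h(\T_2)$.
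\end{lem}

\begin{proof}
Some side of $T$ contains a component of $L$, so $f$ preserves both sides. Hence $f|_T$ reverses the orientation of $T$ and preserves the slopes $\lambda_A$ and $\lambda_B$. It therefore reverses exactly one of them. Name the sides so that $f_*\lambda_A=-\lambda_A$ and $f_*\lambda_B=\lambda_B$.

Since the filling slopes are preserved, $f|_A$ and $f|_B$ extend over $\wh A$ and $\wh B$, preserving the cores. The extensions reverse $\alpha$ and preserve the orientation of $\beta$, because these knots have longitudes $\lambda_A$ and $\lambda_B$. The exteriors of $L_1$ and $L_2$ are $E_L\cap A$ and $E_L\cap B$. Take for $\T_1$ and $\T_2$ the members of $\T$ in their interiors.
\end{proof}

The next proposition covers the remaining links, including those with $\T=\varnothing$.

\begin{prop}\label{prop:even}
Let $\T$ be admissible for $(L,f)$, and suppose that every orbit of $f$ on $\T$ has even length. Then $L^-$ is slice in $V$. If $h(\T)=0$, then $L^-$ is slice in $B^4$.
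\end{prop}

\begin{proof}
Assume that $L^-\neq\varnothing$. Let $X$ be a piece that meets $\partial E_L$. Then $f(X)=X$, so $f$ permutes the components of $S^3-X$, each of which is bounded by one torus. A component that meets $L$ is invariant. Its boundary is thus not in $\T$, so it is a component of $\nu L$. The other components $C_1,\dots,C_k$ lie in $E_L$ and have incompressible boundary. Hence each $C_i$ is the exterior of a nontrivial knot $J_i$, with meridian $\mu_i$. Write $f(C_i)=C_{\sigma(i)}$. All cycles of $\sigma$ have even length, and in particular $k$ is even.

Let $Q=X\cup\nu L$ and $\wh Q=Q\cup\nu U\cong S^3$ be as in Section~\ref{sec:jsj}. We write $\wh L$ and $\wh L^-$ for $L$ and $L^-$ regarded as links in $\wh Q$. Then $X$ is the exterior of $\wh L\cup U$, and $U$ is a $k$-component unlink. The map $f|_Q$ preserves the filling slopes, so it extends over $\wh Q$. Thus $\wh L^-$ is negative amphichiral. For two of its components we get $\lk(K,K')=-\lk(-K,-K')$, so their linking number is zero.

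\medskip
\noindent\textbf{Claim.} \emph{Suppose that $\wh L^-$ is an unlink, and that the $\mu_i$ bound disjoint disks $D_i\subset Q$, each meeting $L^-$ transversely in at most one point. Then $L^-$ is slice in $B^4$.}
\medskip

If $D_i$ meets $L^-$, then the ball $C_i\cup\nu D_i$ meets $L^-$ in one arc, whose exterior is $C_i$. In the corresponding ball of $\wh Q$, this arc has exterior $\nu U_i$ and so is trivial. If $D_i$ misses $L^-$, so do both balls. Hence $L^-$ is obtained from the unlink $\wh L^-$ by tying in local knots. The knot $J_i$ is tied into a component $K$ exactly when $\lk(\mu_i,K)\ne0$.

For each such $i$, orient $\mu_i$ so that $\lk(\mu_i,K)=1$. This determines the orientation of the summand $J_i$. Since $f$ reverses both $S^3$ and $K$, we have $\lk(f(\mu_i),K)=1$. So $J_{\sigma(i)}$ is also tied into $K$, and $f\colon C_i\to C_{\sigma(i)}$ reverses the ambient orientation while matching the oriented meridians. This means that $J_{\sigma(i)}=-\overline{J_i}$. As the cycles of $\sigma$ are even, $L^-$ is a split union of knots of the form $J\#-\overline J$. This proves the claim.

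\medskip
\noindent\textbf{Case 1.} \emph{$X$ is Seifert fibered.}
\medskip

Apply Theorem~\ref{thm:seifert} to $\wh L\cup U$. Recall that linking numbers vanish within $\wh L^-$ and within $U$, and that $k\neq1$.

If $\wh L\cup U$ is a union of orbits, it follows that $k=0$ and that $L^-$ is a single torus knot. Being amphichiral, this knot is trivial.

If $\wh L\cup U$ is a key-chain link, it follows that $U$ consists of rings, and that $\wh L^-$ is either the core alone or a union of rings. The flat disks spanned by the rings of $U$ then satisfy the hypothesis of the claim. In both cases, $L^-$ is slice in $B^4$.

\medskip
\noindent\textbf{Case 2.} \emph{$X$ is hyperbolic.}
\medskip

By Theorem~\ref{thm:mostow}, $f|_X$ is isotopic to an isometry $g$ of finite order. It is affine on the flat tori of $\partial X$, and it permutes the meridional slopes of $\wh L\cup U$. Coning along the meridian disks extends it to a diffeomorphism of $\wh Q$ of the same order, which we also call $g$. This extension preserves $Q$ and reverses each component of $\wh L^-$.

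\medskip
\noindent\textbf{Case 2.a.} $g^2=\id$.
\medskip

Here $\sigma$ divides the indices into pairs. Choose one index $i$ from each pair. The maps $f$ and $g$ are isotopic on $\partial C_i$, so $g|_{\partial C_i}$ extends to a diffeomorphism $\phi_i\colon C_i\to C_{\sigma(i)}$, which we take to be a product in a collar. Define $\tau\colon S^3\to S^3$ by
$$\tau|_Q=g|_Q,\qquad \tau|_{C_i}=\phi_i,\qquad \tau|_{C_{\sigma(i)}}=\phi_i^{-1}.$$
These maps agree along $\partial Q$ because $g=g^{-1}$. The involution $\tau$ shows that $L^-$ is strongly negative amphichiral, so $L^-$ is slice in $V$ by Lemma~\ref{lem:involution}.

\medskip
\noindent\textbf{Case 2.b.} $g^2\ne\id$.
\medskip

A periodic orientation-reversing map of a circle is an involution, so $\rho=g^2$ fixes $\wh L^-$ pointwise. By Theorem~\ref{thm:smith}, $\wh L^-$ is a single unknotted circle, and it is the whole fixed set of every nontrivial power of $\rho$. In particular, $\langle\rho\rangle$ acts freely on $\partial Q$.

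Represent the $\mu_i$ by straight curves. Their images under $\langle\rho\rangle$ are straight meridians, so any two are equal or disjoint. They are null-homotopic in $Q$ by Theorem~\ref{thm:schubert}. By Theorem~\ref{thm:dehn}, they bound a $\rho$-invariant family of disjoint disks in $Q$. Suppose that a disk $D$ of this family meets $\wh L^-$. Then $D$ meets $\rho(D)$, so $\rho(D)=D$. The periodic map $\rho|_D$ has no fixed point on $\partial D$, so it is conjugate to a nontrivial rotation. It has exactly one fixed point, and it fixes no nonzero tangent vector there. Thus $D$ meets $\wh L^-$ once, transversely. By the claim, $L^-$ is slice in $B^4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

It remains to glue slice disks across the cut made in Lemma~\ref{lem:cut}. The following lemma involves no symmetry. Note that it asks for a disk bounded by $\alpha$, but for none bounded by $\beta$.

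\begin{lem}\label{lem:splice}
Let $T\subset S^3$ be a torus with sides $A$ and $B$. Let $L_A$ and $L_B$ be possibly empty links in the interiors of $A$ and $B$. Suppose that $L_A\cup\alpha\subset\wh A$ is slice in a rational homology ball $W_A$, and that $L_B\subset\wh B$ is slice in a rational homology ball $W_B$. Then $L_A\cup L_B\subset S^3$ is slice in $W_A\natural W_B$.
\end{lem}

\begin{proof}
Let $\Delta\subset W_A$ be the disk bounded by $\alpha$. Remove a neighborhood $\Delta\times D^2$ that misses the other disks, and call the result $W'$. Then
$$\partial W'=A\cup_TN,\qquad\text{where } N=\Delta\times S^1.$$
Parallel copies of $\Delta$ are disjoint disks in a rational ball, so their boundaries have linking number zero. Hence the meridian $\partial\Delta\times\{\mathrm{pt}\}$ of $N$ is $\lambda_A$, which is also the meridian of $\nu\beta$. The identity of $T$ therefore extends to a diffeomorphism $N\to\nu\beta$. Use it to form
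$$W=W'\cup_{N=\nu\beta}W_B.$$
Then $\partial W=A\cup_TB=S^3$, and the given disks for $L_A$ and $L_B$ are disjoint slice disks in $W$.

We now show that $W\cong W_A\natural W_B$. Let $\gamma$ be the core of $N$, framed by $\lambda_B$. Attaching a $2$-handle to $W'$ along $\gamma$ restores $\Delta\times D^2$ and gives $W_A$. Under the gluing, this framing becomes the Seifert framing of $\beta$.

Gluing along a solid torus amounts to inserting a copy of $S^1\times I\times D^2$. Cutting $S^1$ into two arcs divides this copy into a $1$-handle and a $2$-handle. The $1$-handle forms $W'\natural W_B$, and the $2$-handle is attached along the framed connected sum $\gamma\#\beta$ in $\partial W'\#S^3\cong\partial W'$. This curve is $\gamma$ with a $0$-framed local knot tied into it. So it suffices to show that $\gamma\#\beta$ and $\gamma$ are isotopic as framed knots in $\partial W'$.

This is clear if $\beta$ is unknotted. Otherwise, $B$ is not a solid torus, so $A$ is one, with meridian $\lambda_A$. Then $\partial W'=S^1\times S^2$ and $\gamma=S^1\times\{\mathrm{pt}\}$, and the light bulb trick applies (see \cite[Section~5.1]{GS99} or \cite[Section~3]{Liv19}). Swinging a strand across $\{\mathrm{pt}\}\times S^2$ changes any chosen crossing of the local knot and keeps the blackboard framing. Start from a diagram of writhe zero, and change crossings to unknot it. The writhe is now even. Adding two opposite kinks and changing the crossing in one of them alters the writhe by $\pm2$, as we choose. So we can return the writhe to zero, which gives $\gamma$ with its original framing.
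\end{proof}

We now state Theorem~\ref{thm:main} in the form that suits the induction.

\begin{thm}\label{thm:induction}
If $\T$ is admissible for an amphichiral link $(L,f)$, then $L^-$ is slice in $\natural^{h(\T)}V$.
\end{thm}

\begin{proof}
We use induction on the number of tori in $\T$. If every orbit of $f$ on $\T$ has even length, and in particular if $\T$ is empty, apply Proposition~\ref{prop:even}.

Otherwise, replace $f$ with an odd power that preserves some $T\in\T$, and apply Lemma~\ref{lem:cut}. Both $\T_1$ and $\T_2$ have fewer tori than $\T$. By induction, $(L^-\cap A)\cup\alpha\subset\wh A$ is slice in $\natural^{h(\T_1)}V$, and $L^-\cap B\subset\wh B$ is slice in $\natural^{h(\T_2)}V$. By Lemma~\ref{lem:splice}, $L^-$ is slice in $\natural^{h(\T_1)+h(\T_2)}V=\natural^{h(\T)}V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ reverse $S^3$ and every component of $L$, so that $L^-=L$. The same map shows that every sublink is negative amphichiral. A split union of links that are slice in $W_1$ and $W_2$ is slice in $W_1\natural W_2$, so we may assume that $L$ is non-split. By the uniqueness in Theorem~\ref{thm:jsj}, we can isotope $f$ so that it permutes the JSJ tori of $E_L$. These tori then form an admissible family with $h(L)$ hyperbolic pieces, and Theorem~\ref{thm:induction} applies.
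\end{proof}

\end{document}
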